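\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem*{main}{Main Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\mcdeg}{\operatorname{mcdeg}}
\newcommand{\PP}{\mathbf{P}^2}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\hW}{\widehat W}

\title{Degree Bounds and Small Pisot Numbers in the Weyl Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a birational map of the plane, or an element of the union of the Coxeter groups associated with $E_n$, with dynamical degree $\lambda>1$ is conjugate to one of degree at most $9(\lambda+\lambda^{-1})+17$. The coefficient $9$ is optimal. Thus Kim's recursion for the Weyl spectrum produces every value up to $T$ by Weyl degree $9(T+T^{-1})+17$. Furthermore, we prove that the Weyl spectrum contains exactly five Pisot numbers greater than the golden ratio and at most $1.7$. This confirms a conjecture of Kim.
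\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda>1$ be a real algebraic integer whose other Galois conjugates lie in the closed unit disk. It is a Pisot number if none of them lies on the unit circle, and a Salem number otherwise. Diller and Favre \cite{DF} proved that the dynamical degree $\lambda(f)=\lim(\deg f^n)^{1/n}$ of a birational map of the plane is $1$, a Pisot number, or a Salem number.

Let $W_\infty$ be the union of the Coxeter groups $W_n$ associated with $E_n$. The \textit{Weyl spectrum} $\Lambda_W$ is the closure of the set of spectral radii of its elements. By work of Nagata \cite{Nagata}, McMullen \cite{McMullen}, Uehara \cite{Uehara}, and Blanc and Cantat \cite{BC}, it is also the set of dynamical degrees of birational maps of $\PP(\mathbb C)$. It is well ordered \cite{BC}, and Bot \cite{Bot} showed that its ordinal is $\omega^\omega$.

Kim \cite{Kim} described this set by a recursion on the Weyl degree: $\Lambda_W=\bigcup_{d\ge2}\Lambda_d$, where $\Lambda_d$ consists of the largest roots of explicit polynomials attached to a finite, recursively defined set of matrices (see Section \ref{S:spec}). The spectral radius is not monotone in the Weyl degree, so this description does not say when a given interval has been exhausted. We supply a stopping rule that is linear in the endpoint of the interval.

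\begin{main}
For every $T>1$,
\[ \Lambda_W\cap(1,T]\ =\bigcup_{2\le d\le 9(T+T^{-1})+17}\Lambda_d\cap(1,T]. \]
\end{main}

Since $d=\max\Lambda_d$, no bound of smaller order than $T$ is possible. The Main Theorem follows from a result on conjugacy classes. Let $\mcdeg(f)$ denote the smallest degree of a conjugate of $f$.

\begin{thma}
Let $G$ be $W_\infty$ or $\Bir(\PP(\mathbf k))$, where $\mathbf k$ is any algebraically closed field. If $f\in G$ and $\lambda=\lambda(f)>1$, then
\[ \mcdeg(f)\le 9(\lambda+\lambda^{-1})+17. \]
\end{thma}

The best earlier bound that we know is due to Blanc and Cantat \cite[Theorem C]{BC}. They proved $\mcdeg(f)\le4700\,\lambda^5$ for $\lambda\ge10^6$, and $\mcdeg(f)\le\cosh(18+345\log\lambda)$ for all $\lambda>1$. At $\lambda=2$ the latter exceeds $10^{110}$, while Theorem A gives $39$. The leading term in Theorem A cannot be improved.

\begin{thmb}
In $W_\infty$, and also in $\Bir(\PP(\mathbb C))$, there is a sequence $(f_N)$ with $\lambda(f_N)\to\infty$ and $\mcdeg(f_N)/\lambda(f_N)\to9$.
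\end{thmb}

Let $\phi=(1+\sqrt5)/2$. Every Pisot number up to $\phi$ lies in $\Lambda_W$ \cite[Theorem C]{Kim}. There are infinitely many Pisot numbers in every interval $(\phi,\phi+\epsilon]$, and Blanc and Cantat showed that for some unspecified $\epsilon>0$ none of them lies in $\Lambda_W$. We determine what happens up to $1.7$.

\begin{thmc}
The Weyl spectrum contains exactly five Pisot numbers in $(\phi,1.7]$. They are the following roots.
\[
\begin{array}{ll}
p_1\approx1.64073, & t^7-2t^6+t^5-t^4+t^3-t^2+t-1,\\
p_2\approx1.66041, & t^6-t^5-t^3-t^2-1,\\
p_3\approx1.67365, & t^5-2t^4+t^3-t^2+t-1,\\
p_4\approx1.68347, & t^7-2t^6+2t^4-2t^3+t-1,\\
p_5\approx1.69089, & t^8-2t^7+t^6-t^5+t^3-t^2+t-1.
\end{array}
\]
\end{thmc}

\begin{rem}
On the basis of computer experiments, Kim conjectured that Boyd's Pisot number $P\approx1.6217$ of degree $16$ \cite{Boyd} is not in $\Lambda_W$. Kim also suggested that $p_1$ is the first Pisot number in $\Lambda_W$ above $\phi$ \cite[Sections 1 and 6]{Kim}. Theorem C proves both statements. We do not determine the Salem numbers of $\Lambda_W$ in this interval.
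\end{rem}

The proof of Theorem A follows Blanc and Cantat in applying inequalities of Noether type near the axis of $f$ in hyperbolic space. The classes that are closest to the class of a line were studied by Lonjou \cite{Lonjou}. Disjoint horoballs around Jonqui\`eres and Halphen classes were used by Cantat and Cornulier \cite{CC} to study distortion. Here we combine two facts: the axis must pass between the horoballs, and their complement stays within an explicit distance of the orbit of the class of a line. For Theorem C, we apply the coefficient method of Dufresnoy and Pisot \cite{DP} to the intersection numbers of two infinite orbits of exceptional classes. These orbits are a lattice version of the persistent base points of Blanc and D\'eserti \cite{BD}.

Section \ref{S:prelim} recalls the actions of the groups involved. Theorems A and B are proved in Section \ref{S:degree}, the Main Theorem in Section \ref{S:spec}, and Theorem C in Section \ref{S:pisot}.

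\section{Birational maps and the Coxeter group}\label{S:prelim}

The facts in this section are standard; see \cite[Sections 4 and 5]{BC} and \cite{DO}. For an infinite set $\mathcal P$, let $Z$ be the lattice with orthogonal basis $e_0$ and $e_p$, $p\in\mathcal P$, where $e_0^2=1$ and $e_p^2=-1$. For $x=x_0e_0-\sum x_pe_p$, we call $x_0$ the \textit{degree} and the $x_p$ the \textit{multiplicities}. We set $\kappa(x)=3x_0-\sum x_p$.

\subsection{The Coxeter group}
Take $\mathcal P=\mathbb N=\{1,2,\dots\}$. For $\alpha\in Z$ with $\alpha^2=-2$, let $s_\alpha(x)=x+(x\cdot\alpha)\alpha$. The group $W_n$ is generated by the permutations of $e_1,\dots,e_n$ and the reflection in $e_0-e_1-e_2-e_3$. Let $\hW$ be the group generated by $W_\infty$ and all permutations of the $e_i$, $i\ge1$. It preserves $\kappa$, and each of its elements is the product of an element of $W_\infty$ and a permutation.

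The elements of $W_\infty e_1=\hW e_1$ are the \textit{exceptional classes}. On a blowup of very general points of $\PP(\mathbb C)$, they are classes of irreducible curves, and the elements of $W_\infty e_0$ are nef \cite{Nagata}. Therefore
\begin{equation}\label{E:pos}
e\cdot E\ge0\quad\text{and}\quad E\cdot E'\ge0
\end{equation}
for $e\in W_\infty e_0$ and distinct exceptional classes $E,E'$. An exceptional class of degree $0$ is one of the $e_i$.

\subsection{Birational maps}
Take for $\mathcal P$ the set of proper and infinitely near points of $\PP(\mathbf k)$. Then $Z$ is the union of the Picard groups of all blowups of the plane, and $\kappa$ is the intersection with the anticanonical class. The group $\Bir(\PP(\mathbf k))$ acts on $Z$ by isometries preserving $\kappa$. The classes in the orbit of $e_0$ are nef.

\subsection{The axis}\label{SS:axis}
Let $\bar Z$ be the $\ell^2$-completion of $Z\otimes\mathbb R$. The set $\HH=\{x\in\bar Z:x^2=1,\ x_0>0\}$ is a hyperbolic space, with $\cosh\operatorname{dist}(x,y)=x\cdot y$. For $f$ in any of the groups above, put
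\[ \deg f=e_0\cdot fe_0,\qquad\lambda(f)=\lim(\deg f^n)^{1/n}. \]
For $f\in W_\infty$, these are the Weyl degree and the spectral radius. If $\lambda(f)=1$, then $f$ has no eigenvalue of modulus greater than $1$ on $\bar Z\otimes\mathbb C$.

If $\lambda=\lambda(f)>1$, there are isotropic vectors $v_\pm\in\bar Z$ of positive degree with $fv_\pm=\lambda^{\pm1}v_\pm$ and $v_+\cdot v_-=1$. Their orthogonal complement is negative definite. Consequently:
\begin{itemize}
\item $\lambda$ is the only eigenvalue of modulus greater than $1$;
\item $f$ fixes no nonzero isotropic vector;
\item $\lambda^{-n}f^{\pm n}e_0$ converges to a positive multiple of $v_\pm$.
\end{itemize}
The \textit{axis} of $f$ is the geodesic cut out of $\HH$ by the span of $v_+$ and $v_-$. A point $e\in\HH$ at distance $r$ from the axis has the form $x\cosh r+y\sinh r$, with $x$ on the axis, $y\cdot v_\pm=0$ and $y^2=-1$. Hence
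\begin{equation}\label{E:axis}
e\cdot fe\le\tfrac12(\lambda+\lambda^{-1})\cosh^2r+\sinh^2r.
\end{equation}
If $e=ge_0$, the left-hand side is $\deg(g^{-1}fg)$.

\section{Degree vs.\ Dynamical degree}\label{S:degree}

Let $G$ be as in Theorem A. Let $\mathcal N\subset\HH$ be the set of points that are finite non-negative combinations of elements of $Ge_0$. This set is convex and $G$-invariant. Its points have non-negative multiplicities and satisfy $\kappa\ge0$. For $x\in\mathcal N$, put
\[ D(x)=\min_{e\in Ge_0}x\cdot e. \]
The minimum exists. Indeed, a bound on $x\cdot e$ bounds the integer coordinates of $e$, and $x\cdot e$ involves only a fixed finite set of them.

Let $\mathcal C$ be the set of primitive isotropic vectors of positive degree in $Z$. For $F\in\mathcal C$, define the open horoball
\[ U_F=\{x\in\HH:x\cdot F<1/\sqrt2\}. \]
We will show that $D\le3\sqrt2$ outside these horoballs.

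\subsection{An inequality of Noether type}

\begin{lem}\label{L:noether}
Suppose $x=3e_0-\sum x_ie_i$ is a finite sum with
\[ x_1\ge x_2\ge\dots\ge0,\qquad x_1+x_2+x_3\le3,\qquad\sum x_i\le9,\qquad0<x^2<\tfrac12. \]
Then $2(x\cdot F)^2<x^2$ for $F=e_0-e_1$ or for $F=3e_0-e_1-\dots-e_9$.
\end{lem}

\begin{proof}
Let $y_i=1-x_i$ for $i\le9$. The two intersection numbers are $h=3-x_1$ and $s=\sum_{i\le9}y_i$, and both are positive because $x^2>0$. Put $\delta=y_3$ and $m=y_9$. Since $y_1+y_2+y_3\ge0$, we have $\delta\ge0$ and $s\ge y_4+\dots+y_9\ge6\delta$.

Write $y_1=\delta-a$ and $y_2=\delta-b$, where $a,b\ge0$ and $c=a+b\le3\delta$. Then
\begin{equation}\label{E:three}
y_1^2+y_2^2+y_3^2\le3\delta^2+c(c-2\delta)\le6\delta^2.
\end{equation}
It follows that
\begin{equation}\label{E:Q}
Q:=\sum_{i\le9}y_i(m-y_i)\ge-6\delta^2+5\delta(m-y_8)\ge-6\delta^2.
\end{equation}
We have $x^2=2s-\sum_{i\le9}y_i^2-\sum_{i\ge10}x_i^2$. The numbers $x_i$ with $i\ge10$ are at most $1-m$ and have sum at most $s$. So $\sum_{i\ge10}x_i^2\le s\min(1-m,s)$, which gives
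\begin{equation}\label{E:two}
x^2\ge s+Q\qquad\text{and}\qquad x^2\ge s(2-m-s)+Q.
\end{equation}
In particular $\frac12>6\delta(1-\delta)$, so $\delta>\frac9{10}$ or $\delta<\frac1{10}$.

\textit{Case 1: $\delta>\frac9{10}$.} From $x_1^2+x_2^2\le x_1(3-x_3)$ and $\sum_{i\ge3}x_i^2\le x_3(9-x_1)$, we get
\[ x^2\ge3h-x_3(3+2h). \]
Since $x_3<\frac1{10}$ and $x^2<\frac12$, this forces $h<\frac27$. Since also $x_3\le h/2$, it gives $x^2\ge\frac32h-h^2>2h^2$.

\textit{Case 2: $\delta<\frac1{10}$ and $s<\frac12$.} By (\ref{E:three}), $\sum_{i\le9}y_i^2\le(y_4+\dots+y_9)^2\le s^2$. Thus $x^2\ge2s-2s^2>2s^2$.

\textit{Case 3: $\delta<\frac1{10}$ and $s\ge\frac12$.} Here $Q\ge-0.06$, and the first inequality in (\ref{E:two}) gives $Q<0$ and $s<0.56$. By (\ref{E:Q}), $\delta>0$ and $y_8>m-\frac65\delta$. Hence $s\ge4\delta+y_8+m>2m$, so $m<0.28$. The second inequality in (\ref{E:two}) now gives
\[ x^2\ge\tfrac12(2-0.28-0.56)-0.06=0.52. \]
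So this case does not occur.
\end{proof}

\subsection{Infinitely near points}
For birational maps, the three points of largest multiplicity need not be the base points of a quadratic map. We deal with this on Hirzebruch surfaces, as in the Noether--Castelnuovo method.

Let $G=\Bir(\PP(\mathbf k))$ and $x\in\mathcal N$. Let $C$ be the class of the lines through a point of the plane, and put $h=x\cdot C$. Consider a birational model $Y\cong\mathbb F_n$ of the plane whose fibers have class $C$. Let $\Gamma$ be a section with $\Gamma^2=-n$, and let $\zeta=\Gamma+\frac n2C$. Then $\zeta^2=0$, $\zeta\cdot C=1$ and $-K_Y=2\zeta+2C$. Write
\[ x=h\zeta+bC-\sum m_qe_q, \]
where $q$ runs over the proper and infinitely near points of $Y$. The conditions $x^2=1$ and $\kappa(x)\ge0$ read
\begin{equation}\label{E:hirz}
2hb-\sum m_q^2=1,\qquad\sum m_q\le2(b+h).
\end{equation}
We use three facts.
\begin{enumerate}
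\item Since $x$ is nef, the $m_q$ are non-negative and their maximum is attained at a proper point. Also $x\cdot\Gamma=b-nh/2\ge m_q$ for every proper point $q\in\Gamma$.
\item The elementary transformation at a proper point $q$ replaces $\zeta$ by $\zeta+\frac12C-e_q$, and so replaces $b$ by $b+h/2-m_q$. It replaces $m_q$ by $h-m_q$ and keeps the other multiplicities. The new surface is $\mathbb F_{n+1}$ if $n=0$ or $q\in\Gamma$, and $\mathbb F_{n-1}$ otherwise.
\item If $n=1$, then $\zeta+\frac12C\in Ge_0$, and so $D(x)\le b+h/2$.
\end{enumerate}

\begin{lem}\label{L:special}
Suppose $x\in\mathcal N$ lies in no horoball $U_F$ and $D(x)=x_0$. If its three largest multiplicities $x_1\ge x_2\ge x_3$ satisfy $x_1+x_2+x_3>x_0$, then $x_0\le3\sqrt2$.
\end{lem}

\begin{proof}
Choose a proper point of multiplicity $x_1$ and let $C=e_0-e_1$ be the class of the lines through it. Then $h=x_0-x_1\ge1/\sqrt2$ and $x_2+x_3>h$.

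We first show that $x_0>2h$. Blowing up the chosen point gives $\mathbb F_1$ with $b=x_0-h/2$. Perform an elementary transformation at a proper point of multiplicity $x_2$. We reach $\mathbb F_0$ or $\mathbb F_2$ with $b=x_0-x_2$. The largest multiplicity is now $x_3$, since $x_3>h-x_2$. Let $q$ be a proper point of that multiplicity. If the elementary transformation at $q$ led to $\mathbb F_1$, we would have $D(x)\le x_0+h-x_2-x_3<x_0$. So the surface is $\mathbb F_2$ and $q\in\Gamma$. By (1), $x_3\le x_0-x_2-h=x_1-x_2$. Thus $x_1>h$, that is, $x_0>2h$.

Next, keep performing elementary transformations at proper points of multiplicity greater than $h/2$. Each one lowers the number of multiplicities greater than $h/2$. So we reach a surface $\mathbb F_n$ on which $m:=\max m_q\le h/2$. By (\ref{E:hirz}),
\begin{equation}\label{E:m}
1\ge2hb-2m(b+h)\ge hb-h^2.
\end{equation}
Hence $b\le h+1/h$. From $\mathbb F_n$ we can reach $\mathbb F_1$ by $|n-1|$ elementary transformations, each raising $b$ by at most $h/2$. This gives $D(x)\le b+nh/2\le2b$ if $n\ge1$, and $D(x)\le b+h$ if $n=0$. In both cases $x_0\le2(h+1/h)$. This is at most $3\sqrt2$ if $h\le\sqrt2$, because $h\ge1/\sqrt2$.

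It remains to exclude $h>\sqrt2$. In that case $n\le2b/h<3$. Put $\beta=b-h\le1/h$. We claim that $m>\beta$. Otherwise $0\le m\le\beta$, and (\ref{E:m}) gives
\[ 1\ge2h^2-2h\beta-2\beta^2>4-2-1, \]
which is false. If $n=1$, then $D(x)\le\frac32h+\frac1h<2h$. If $n=0$ or $2$, take a proper point of multiplicity $m$. When $n=2$ it does not lie on $\Gamma$, since $x\cdot\Gamma=\beta<m$. The elementary transformation at this point leads to $\mathbb F_1$, so $D(x)\le b+h-m<2h$. Each case contradicts $D(x)=x_0>2h$.
\end{proof}

\begin{prop}\label{P:cover}
Let $G$ be as in Theorem A. If $x\in\mathcal N$ lies in no horoball $U_F$, then $D(x)\le3\sqrt2$.
\end{prop}

\begin{proof}
The hypothesis is $G$-invariant, so we may assume that $D(x)=x_0$. Label the multiplicities in decreasing order. If $G=W_\infty$, then $x_1+x_2+x_3\le x_0$, because $2e_0-e_1-e_2-e_3\in Ge_0$. For birational maps we may assume the same inequality, by Lemma \ref{L:special}. If $x_0>3\sqrt2$, then Lemma \ref{L:noether} applies to $3x/x_0$ and places $x$ in a horoball.
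\end{proof}

\subsection{Leaving the horoballs}

\begin{proof}[Proof of Theorem A]
The horoballs are pairwise disjoint. Indeed, distinct $F,F'\in\mathcal C$ are not proportional, so the integer $F\cdot F'$ is positive. For $x\in\HH$, the Cauchy--Schwarz inequality on $x^\perp$ then gives
\[ 1\le F\cdot F'\le2(x\cdot F)(x\cdot F'). \]

Let $\epsilon>0$. For large $n$, the point $y\in\mathcal N$ proportional to $f^ne_0+f^{-n}e_0$ is within $\epsilon$ of the axis of $f$. By convexity, the geodesic segment from $y$ to $fy$ lies in $\mathcal N$ and stays within $\epsilon$ of the axis.

Suppose the horoballs cover this segment. Since it is connected, it lies in a single $U_F$. Then $fy\in U_F\cap U_{fF}$, so $fF=F$. This is impossible because $\lambda>1$.

Hence some point $x$ of the segment lies in no horoball. By Proposition \ref{P:cover}, there is $e\in Ge_0$ with $x\cdot e\le3\sqrt2$. The distance from $e$ to the axis is at most $r_0+\epsilon$, where $\cosh^2r_0=18$. Apply (\ref{E:axis}) and let $\epsilon\to0$.
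\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem B]
Put
\[ K=-3e_0+e_1+\dots+e_{10},\quad F_1=e_{10}-K,\quad F_2=e_9-K,\quad r=e_1-e_2. \]
Then $F_i^2=F_i\cdot r=0$ and $F_1\cdot F_2=1$. Each $r+F_i$ is a root of $W_{10}$, so $T_i=s_{r+F_i}s_r$ lies in $W_{10}$, and $T_i^N=s_{r+NF_i}s_r$. For $N\ge3$, let
\[ \alpha=r+NF_1,\qquad\beta=r+NF_2,\qquad\omega_N=s_\alpha s_\beta=T_1^NT_2^{-N}. \]
Put $c=\alpha\cdot\beta=N^2-2$. The trace of $\omega_N$ on the span of $\alpha$ and $\beta$ is $c^2-2$, so $\lambda(\omega_N)\sim N^4$.

Let $\mathcal E$ be the set of $e\in Z\cap\HH$ such that $e\cdot F\ge3$ for all $F\in W_{10}F_1$. We claim that
\begin{equation}\label{E:lower}
e\cdot\omega_Ne\ge(9-o(1))N^4\quad\text{uniformly for }e\in\mathcal E.
\end{equation}
With $A=e\cdot\alpha$ and $B=e\cdot\beta$, we have
\[ e\cdot\omega_Ne=s_\alpha e\cdot s_\beta e=1+A^2+B^2+cAB. \]
This number and the set $\mathcal E$ are invariant under $s_\alpha$ and $s_\beta$. Choosing $e$ of least degree in its orbit under these reflections, we may assume $A,B\ge0$.

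Put $p=e\cdot F_1$, $q=e\cdot F_2$ and $u=e\cdot r$. By symmetry, assume $3\le p\le q$. The projection of $e$ to the span of $F_1,F_2,r$ has square $2pq-u^2/2\ge1$. Thus $u^2<4pq$, and $B=Nq+u\ge(N-2)q$. If $u\ge-N^{3/4}p$, then $A=Np+u\ge3(N-N^{3/4})$, and so $cAB\ge(9-o(1))N^4$. Otherwise $q>u^2/(4p)\ge\frac34N^{3/2}$, and $B^2$ is at least of order $N^5$. This proves (\ref{E:lower}).

Every $F\in W_{10}F_1$ has the form $E-K$ with $E\in W_{10}e_{10}$. For $e\in W_\infty e_0$, (\ref{E:pos}) gives $e\cdot F\ge-K\cdot e\ge\kappa(e)=3$. So $W_\infty e_0\subset\mathcal E$. Together with Theorem A, this proves the statement for $W_\infty$.

Now let $X$ be an unnodal complex Coble surface, which is a blowup of the plane at ten points. The image of $\operatorname{Aut}(X)$ in $W_{10}$ has finite index \cite[Main Theorem]{CD}. So for all multiples $N$ of a fixed integer, $\omega_N$ is induced by an automorphism $f_N$ of $X$. We view $f_N$ as a birational map of the plane.

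The classes $E$ above are effective on $X$ by Riemann--Roch. Hence the orbit of $e_0$ under $\Bir(\PP(\mathbb C))$ again lies in $\mathcal E$. The map $f_N$ acts as $\omega_N$ on $\operatorname{Pic}(X)$ and permutes the remaining $e_q$. By Cauchy--Schwarz, $e\cdot f_Ne\ge e\cdot\omega_Ne$, where $\omega_N$ fixes those $e_q$. We conclude by (\ref{E:lower}) and Theorem A.
\end{proof}

\section{Salem and Pisot numbers in the Weyl Spectrum}\label{S:spec}

\subsection{Orbit data}
We recall the orbit data of \cite{Kim}, in a form that allows infinite orbit lengths. Suppose $\omega\in\hW$ has degree $d\ge2$. Let $I$ be the set of $i\ge1$ such that $\omega e_i$ has positive degree, and let $I'$ be the corresponding set for $\omega^{-1}$. Then $\omega$ maps the $e_i$ with $i\notin I$ bijectively to the $e_j$ with $j\notin I'$. It follows that $I$ and $I'$ have the same size $k$. Since $\kappa(\omega^{-1}e_0)=3$, we have $k\le3(d-1)$.

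Write $I'=\{j_1,\dots,j_k\}$. The \textit{chain} $e_{j_a},\omega e_{j_a},\dots$ consists of distinct basis vectors until it reaches an index $i_a\in I$. Let $n_a$ be its number of terms. If it never reaches $I$, put $n_a=\infty$ and let $i_a$ be one of the unused indices of $I$.

Let $M$ be the matrix of $\omega$ from the basis $(e_0,e_{i_1},\dots,e_{i_k})$ to the basis $(e_0,e_{j_1},\dots,e_{j_k})$. The pair $(M,\bar n)$ is the \textit{orbit data} of $\omega$. The entries of $M$ have modulus at most $d$, so these matrices form a finite set $\mathcal M_d$.

Every pair $(M,\bar n)$ with $M\in\mathcal M_d$ and $\bar n\in(\mathbb N\cup\{\infty\})^k$ occurs. To see this, compose $\omega$ with permutations on both sides. We obtain $w\in W_\infty$ that acts by $M$ on $e_0,\dots,e_k$ and fixes the other basis vectors. Then take $w\pi$, where the permutation $\pi$ is a product of disjoint cycles of lengths $n_a$ through $a=1,\dots,k$. If all $n_a$ are finite, then $w\pi\in W_\infty$.

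With the convention $z^\infty=0$, define
\[ \Delta_{M,\bar n}(z)=\det\big(\mathrm{Id}-M\operatorname{diag}(z,z^{n_1},\dots,z^{n_k})\big). \]
This is an integer polynomial with constant term $1$.

\begin{lem}\label{L:zero}
Suppose $\omega\in\hW$ has orbit data $(M,\bar n)$. If $\lambda(\omega)>1$, then $1/\lambda(\omega)$ is the only zero of $\Delta_{M,\bar n}$ in the open unit disk. Otherwise there is no zero in this disk.
\end{lem}

\begin{proof}
Let $0<|z|<1$, and suppose $v=\sum_{i\ge0}c_ie_i\in\bar Z\otimes\mathbb C$ satisfies $\omega v=z^{-1}v$. If $\omega e_i=e_j$, then $c_j=zc_i$. Since the $c_i$ are bounded, $c_i=0$ for every $i\ge1$ outside the $k$ chains. Along each chain the coordinates form a geometric progression of ratio $z$. So $v$ is determined by $\xi=(c_0,c_{j_1},\dots,c_{j_k})$, and the remaining equations are
\begin{equation}\label{E:xi}
\xi=M\operatorname{diag}(z,z^{n_1},\dots,z^{n_k})\,\xi.
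\end{equation}
Conversely, every nonzero solution $\xi$ gives a square-summable eigenvector. The lemma follows from Section \ref{SS:axis}.
\end{proof}

We may therefore write $\lambda(M,\bar n)$ for $\lambda(\omega)$, and we set
\[ \Lambda_d=\{\lambda(M,\bar n):M\in\mathcal M_d,\ \bar n\in(\mathbb N\cup\{\infty\})^k\}. \]
Setting $n_a=\infty$ amounts to deleting a row and a column of $M$. So the elements of $\Lambda_d$ greater than $1$ are those described in \cite[Theorem A]{Kim}. We have $\Lambda_d\subset[1,d]$, since the degree is submultiplicative by (\ref{E:pos}). Taking all $n_a=\infty$ shows that $d\in\Lambda_d$.

\subsection{Termination of the recursion}

\begin{proof}[Proof of the Main Theorem]
In the topology of locally uniform convergence on the unit disk, $\Delta_{M,\bar n}$ depends continuously on $\bar n$ in the compact space $(\mathbb N\cup\{\infty\})^k$. By Lemma \ref{L:zero} and Hurwitz's theorem, $\lambda(M,\bar n)$ is continuous in $\bar n$. Hence $\Lambda_d$ is the closure of the set of spectral radii of the elements of degree $d$ in $W_\infty$. In particular $\Lambda_d\subset\Lambda_W$.

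Conversely, let $\lambda\in\Lambda_W\cap(1,T]$, and write $\lambda=\lim\lambda(\omega_j)$ with $\omega_j\in W_\infty$ and $\lambda(\omega_j)>1$. By Theorem A, we may assume that
\[ \deg\omega_j\le9\big(\lambda(\omega_j)+\lambda(\omega_j)^{-1}\big)+17. \]
Along a subsequence the degree is a constant $d\ge2$. Then $\lambda\in\Lambda_d$ and $d\le9(T+T^{-1})+17$.
\end{proof}

\begin{cor}
Whether a real algebraic number $t>1$ lies in $\Lambda_W$ can be decided using only the sets $\mathcal M_d$ with $d\le9(t+t^{-1})+17$.
\end{cor}

\begin{proof}
For each of these matrices and for $N=1,2,\dots$, compute $\Delta_{M,\bar n}(1/t)$ for all $\bar n\in\{1,\dots,N,\infty\}^k$. If a value is zero, then $t\in\Lambda_W$. Replacing the entries $n_a>N$ of any $\bar n$ by $\infty$ changes the value by at most $ct^{-N}$, with a computable constant $c$. So if all the computed values exceed $ct^{-N}$ in modulus, then $t\notin\Lambda_W$. By compactness, one of these two outcomes occurs for some $N$.
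\end{proof}

The same test would work with the bound of Blanc and Cantat. What is new is the range of $d$.

\section{Small Pisot numbers in the Weyl Spectrum}\label{S:pisot}

Suppose $\lambda\in\Lambda_W\cap(\phi,1.7]$ is a Pisot number. By the Main Theorem, $\lambda=\lambda(\omega)$ for some $\omega\in\hW$.

The number $\lambda$ is not the spectral radius of an element of $W_\infty$. Otherwise its conjugates would lie in $\{\lambda,\lambda^{-1}\}$ or on the unit circle. As $\lambda$ is a Pisot number, $\lambda$ or $\lambda+\lambda^{-1}$ would then be an integer, which is false on $(\phi,1.7]$.

\subsection{Two infinite orbits}

\begin{lem}\label{L:AB}
There are exceptional classes $A_j=\omega^jA_0$ and $B_j=\omega^jB_0$, $j\in\mathbb Z$, such that
\[ A_j\cdot A_l=B_j\cdot B_l=-\delta_{jl},\qquad A_j\cdot B_l=u_{l-j}, \]
where $u_n=0$ for $n<0$, $u_0=u_1=1$, and $u_2\in\{1,2\}$.
\end{lem}

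\begin{proof}
The vector $v_+$ has a nonzero coordinate on some infinite chain. If not, the corresponding solution of (\ref{E:xi}) would remain a solution when every infinite $n_a$ is replaced by $1$. Then $\lambda$ would be the spectral radius of an element of $W_\infty$.

Let $A_0$ be the first vector of such a chain. The $A_j$ with $j\ge0$ are distinct basis vectors, and $v_+\cdot A_0>0$ by (\ref{E:pos}). The same argument for $\omega^{-1}$ gives $B_0$ such that the $B_j$ with $j\le0$ are distinct basis vectors and $v_-\cdot B_0>0$. Since $\omega$ is an isometry, $A_j\cdot A_l=B_j\cdot B_l=-\delta_{jl}$ for all $j,l$.

The numbers $v_-\cdot A_j=\lambda^jv_-\cdot A_0$ are bounded for $j\ge0$, so they vanish. Likewise $v_+\cdot B_j=0$. In particular $A_j\ne B_l$ for all $j,l$. So the integers $u_n=A_0\cdot B_n$ are non-negative by (\ref{E:pos}), and they vanish for $n\le0$.

Project the $A_j$ and the $B_j$ to the negative definite space $\{v_+,v_-\}^\perp$. We obtain two orthonormal families $(A_j')$ and $(B_j')$, with
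\[ A_j'\cdot B_{j+n}'=\epsilon_n:=u_n-c\lambda^n,\qquad c=(v_+\cdot A_0)(v_-\cdot B_0)>0. \]
So the matrix $(\epsilon_{l-j})$ has norm at most $1$ on $\ell^2(\mathbb Z)$. Equivalently, $|\sum\epsilon_nz^n|\le1$ almost everywhere on the unit circle. In particular the $u_n$ are not all zero. We shift the indices of the $B_j$, and rescale $c$ accordingly, so that $u_0\ge1$ and $u_n=0$ for $n<0$.

The series $U(z)=\sum u_nz^n$ extends to the unit disk as
\[ U(z)=\frac c{1-\lambda z}+\sum_{n\ge0}\epsilon_nz^n, \]
and its boundary values are $\sum_{n\in\mathbb Z}\epsilon_nz^n$. Put $\rho=1/\lambda$. The function
\[ g(z)=U(z)\,\frac{\rho-z}{1-\rho z} \]
lies in the Hardy space $H^2$ and has boundary values of modulus at most $1$. Hence $|g|\le1$ on the disk. From $g(0)=\rho u_0$ we get $u_0=1$.

We now apply Schur's algorithm, as in \cite{DP}. The function
\[ \frac{g(z)-\rho}{z(1-\rho g(z))}=\gamma_1+\gamma_2z+\cdots \]
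is also bounded by $1$, so $|\gamma_1|\le1$ and $|\gamma_2|\le1-\gamma_1^2$. With $\tau=\lambda-\rho$, expansion gives
\[ \gamma_1=\frac{u_1}\tau-1,\qquad\gamma_2=\frac{u_2}\tau-u_1-\rho(1-\gamma_1^2). \]
Thus $u_1\le2\tau<3$. If $u_1=0$, the function above is the constant $-1$. Then $U=1$, which contradicts $c>0$. So $u_1\in\{1,2\}$.

The bound on $\gamma_2$ reads
\[ u_1(\lambda+\rho-2)+\frac{u_1^2}{\lambda+1}\ \le\ u_2\ \le\ u_1(\lambda+\rho+2)-\frac{u_1^2}{\lambda-1}. \]
The left-hand side is positive. For $\lambda\le1.7$, the right-hand side is at most $4.29u_1-1.42u_1^2<3$. Hence $u_2\in\{1,2\}$. If $u_1=2$, the left-hand side equals $2$ at $\lambda=\phi$ and is strictly increasing for $\lambda\ge\phi$. This is incompatible with $u_2\le2$, so $u_1=1$.
\end{proof}

\subsection{A normal form}
Put $F_j=A_j+B_j=\omega^jF_0$ and $m=u_2$. Then
\[ F_j^2=0,\qquad\kappa(F_j)=2,\qquad F_0\cdot F_1=F_1\cdot F_2=1,\qquad F_0\cdot F_2=m. \]
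Each $F_j$ has positive degree. By (\ref{E:pos}), it meets every exceptional class non-negatively.

\begin{lem}\label{L:normal}
After conjugating $\omega$ by an element of $W_\infty$, we have $F_0=e_0-e_1$ and $F_1=e_0-e_2$.
\end{lem}

\begin{proof}
Conjugate so that $x=F_0+F_1$ has least degree and decreasing multiplicities. Then $x_i\ge0$ and $x_1+x_2+x_3\le x_0$. Also $\sum x_i=3x_0-4$ and $\sum x_i^2=x_0^2-2$. With $t=x_3$ and $N=x_0-3t\ge0$, we obtain
\[ N^2+3tN+4t-2=\sum x_i(x_i-t)\le x_1(x_1-t)+x_2(x_2-t)\le N^2+tN. \]
As $t$ is an integer, $t=0$. Then $3x_0-4=x_1+x_2\le x_0$, so $x_0\le2$. Therefore $F_0$ and $F_1$ have degree $1$, and each has the form $e_0-e_i$.
\end{proof}

The set $\mathcal S=\{e_0-e_1-e_2,e_3,e_4,\dots\}$ is an orthonormal basis of $\{F_0,F_1\}^\perp$. It consists of all the exceptional classes in this lattice. For $\varepsilon\in\mathcal S$, the class $F_1-\varepsilon$ is also exceptional, so $0\le F_2\cdot\varepsilon\le1$. Since $F_2^2=0$, it follows that
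\begin{equation}\label{E:F2}
F_2=F_0+mF_1-\sum_{\varepsilon\in\mathcal T}\varepsilon
\end{equation}
for a set $\mathcal T\subset\mathcal S$ with $2m$ elements.

The classes $\varepsilon\in\mathcal S\setminus\mathcal T$ and $F_1-\varepsilon$, $\varepsilon\in\mathcal T$, are exceptional and form a basis of $\{F_1,F_2\}^\perp$. So they form the set $\omega\mathcal S$. Hence there is a permutation $\pi$ of $\mathcal S$ such that
\begin{equation}\label{E:pi}
\omega\varepsilon=\pi\varepsilon\ \text{ if }\pi\varepsilon\notin\mathcal T,\qquad\omega\varepsilon=F_1-\pi\varepsilon\ \text{ if }\pi\varepsilon\in\mathcal T.
\end{equation}

By Lemma \ref{L:AB}, $A_1\in\mathcal T$, while $A_j$ for $j\ge2$ and $B_j$ for $j\le0$ lie in $\mathcal S\setminus\mathcal T$. Moreover $\omega B_0=F_1-A_1$. So the $\pi$-orbit of $A_1$ is $\dots,B_{-1},B_0,A_1,A_2,\dots$, and it meets $\mathcal T$ only once.

Label the other elements of $\mathcal T$ as $\varepsilon_1,\dots,\varepsilon_{2m-1}$. From now on, let $n_i\in\mathbb N\cup\{\infty\}$ denote the first return time of $\varepsilon_i$ to $\mathcal T$ under $\pi$. Choose a permutation $\sigma$ of the labels such that $\pi^{n_i}\varepsilon_i=\varepsilon_{\sigma(i)}$ whenever $n_i<\infty$.

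The functional $\psi(x)=(v_-\cdot x)/(v_-\cdot F_0)$ satisfies $\psi\circ\omega=\lambda\psi$ and is bounded on $\mathcal S$. So it vanishes on every element of $\mathcal T$ that never returns. If $n_i<\infty$, then $\omega^{n_i}\varepsilon_i=F_1-\varepsilon_{\sigma(i)}$. Put $w_i=\psi(\varepsilon_i)/\lambda$, which is non-negative. Applying $\psi$ to this relation and to (\ref{E:F2}), we get
\begin{equation}\label{E:w}
w_i=\lambda^{-n_i}(1-w_{\sigma(i)}),\qquad\lambda-\lambda^{-1}+\sum_iw_i=m.
\end{equation}
Since $\lambda>\phi$, we have $\lambda-\lambda^{-1}>1$. Hence $m=2$.

Now replace $\lambda$ by a variable $t>1$, and let $a,b,c$ stand for $t^{-n_1},t^{-n_2},t^{-n_3}$. Solve the first equations in (\ref{E:w}) and let $R(t)=w_1+w_2+w_3$. According to whether $\sigma$ is the identity, the transposition $(1\,2)$, or a $3$-cycle, we obtain
\begin{align*}
\text{I}:\quad&R=\frac a{1+a}+\frac b{1+b}+\frac c{1+c},\\
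\text{II}:\quad&R=\frac{a+b-2ab}{1-ab}+\frac c{1+c},\\
\text{III}:\quad&R=\frac{a+b+c-ab-bc-ca+3abc}{1+abc}.
\end{align*}
Up to relabelling, $\lambda$ is therefore a solution of one of the equations
\begin{equation}\label{E:H}
H(t):=t-t^{-1}+R(t)=2.
\end{equation}

\begin{lem}\label{L:converse}
For each type and all $n_1,n_2,n_3\in\mathbb N\cup\{\infty\}$, equation (\ref{E:H}) has at most one solution $t>1$. Such a solution equals $\lambda(\omega')$ for some $\omega'\in\hW$, and so lies in $\Lambda_W$.
\end{lem}

\begin{proof}
Let $\mathcal T=\{e_3,e_4,e_5,e_6\}$. Choose a permutation $\pi$ of the $e_i$, $i\ge3$, under which $e_3,e_4,e_5$ have the prescribed return data and $e_6$ lies on a separate infinite orbit. Let $J_{ij}$ be the product of the transposition $(i\,j)$ and the reflection in $F_1-e_i-e_j$. Put
\[ \omega'=J_{34}J_{56}\,(1\,2)\,\pi\in\hW. \]
Then $\omega'F_0=F_1$, the class $\omega'F_1$ is given by (\ref{E:F2}) with $m=2$, and (\ref{E:pi}) holds for $\omega'$.

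Given a solution $t>1$, set $\psi(F_0)=1$, $\psi(F_1)=t$, $\psi(e_{i+2})=tw_i$ for $i=1,2,3$, and $\psi(e_6)=0$. Extend $\psi$ along the $\pi$-orbits that meet $\mathcal T$ by the rule $\psi\circ\omega'=t\psi$, and by zero on the rest of $\mathcal S$. The equations (\ref{E:w}), with $t$ in place of $\lambda$, say that this rule is consistent and holds on all of $Z$.

The values of $\psi$ vanish on the infinite forward tails and decay geometrically on the infinite backward tails. So $\psi$ is represented by a vector in $\bar Z$, which is an eigenvector of $\omega'^{-1}$ with eigenvalue $t$. Hence $t=\lambda(\omega')$. Since $\omega'$ does not depend on $t$, the solution is unique.
\end{proof}

\subsection{The five numbers}

\begin{proof}[Proof of Theorem C]
In each type, $R$ is increasing in each of $a,b,c\in[0,1)$. By symmetry, this follows from the values of $\partial R/\partial a$ in the three types:
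\[ \frac1{(1+a)^2},\qquad\frac{(1-b)^2}{(1-ab)^2},\qquad\frac{(1-b+bc)(1-c+bc)}{(1+abc)^2}. \]
So $R$ does not increase when $t$ or any $n_i$ increases. In types I and III we may assume $n_1\le n_2\le n_3$. In type II we may assume $n_1<n_2$, since $n_1=n_2$ gives the same function as type I.

If $R(1.7)<0.888$, then $H(1.7)<2$. As $H(t)\to\infty$, the solution of (\ref{E:H}), unique by Lemma \ref{L:converse}, then exceeds $1.7$. Direct evaluation gives the following upper bounds for $R(1.7)$.
\[
\begin{array}{l|lll}
\text{I}&(1,1,4):0.848&(1,2,2):0.885&\\
\text{II}&(2,2,1):0.885&(1,3,2):0.885&(1,2,3):0.832\\
\text{III}&(1,1,5):0.870&(1,2,3):0.834&(2,2,2):0.772
\end{array}
\]
This excludes every triple that is termwise at least one of those listed for its type. The remaining triples are:
\begin{itemize}
\item type I: $(1,1,n)$ with $n\le3$;
\item type II: $(1,n,1)$ with $2\le n\le\infty$, and $(1,2,2)$;
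\item type III: $(1,1,n)$ with $n\le4$, and $(1,2,2)$.
\end{itemize}

For I$(1,1,1)$, I$(1,1,2)$ and II$(1,n,1)$, we have $R(t)\ge\frac1t+\frac1{t+1}$. Hence $H(t)\ge t+\frac1{t+1}>2$ for $t>\phi$. For III$(1,1,1)$ and III$(1,1,2)$, we have $R(1.7)>1.007$, so $H>2$ on $(\phi,1.7]$. Five cases are left:
\[ \text{III}(1,1,3),\quad\text{II}(1,2,2),\quad\text{I}(1,1,3),\quad\text{III}(1,2,2),\quad\text{III}(1,1,4). \]
Clearing denominators in (\ref{E:H}) gives the five polynomials of Theorem C, in this order. Each is negative at $\phi$ and positive at $1.7$. Thus $\lambda$ is one of $p_1,\dots,p_5$, and all five numbers lie in $\Lambda_W$ by Lemma \ref{L:converse}.

It remains to check that they are Pisot numbers. By Lemma \ref{L:zero}, each $p_i$ is an algebraic integer whose other conjugates lie in the closed unit disk. If one of them had modulus $1$, then $1/p_i$ would also be a conjugate, and so $H(1/p_i)=2$. For finite $n_1,n_2,n_3$, however, the formulas give $R(1/t)=3-R(t)$. Hence $H(1/p_i)=3-H(p_i)=1$.
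\end{proof}

\end{document}
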